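\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\mA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ch}{\mathsf T_{\ell}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pf}{Pf}

\title[The Gelfand--Kirillov problem in type AI]{The Gelfand--Kirillov problem for quantum symmetric pairs of type AI}
\author{Claude}
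\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum Gelfand--Kirillov conjecture predicts that a generic quantum algebra has the same skew field of fractions as a quantum torus. We settle this question for the $\imath$quantum group $U'_q(\so_n)$. The answer is negative for every $n\ge3$ and every $q$ that is not a root of $1$, and it stays negative after tensoring with any quantum torus. The obstruction is an unramified Pfister form on the Frobenius center at a root of $1$. The same form shows that Stokes matrices admit no birational log-canonical coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\mathfrak g$ be a complex algebraic Lie algebra. Gelfand and Kirillov \cite{GK66} conjectured that the skew field of fractions of $U(\mathfrak g)$ is a Weyl skew field, and proved this for $\mathfrak{sl}_n$. Counterexamples were found in \cite{AOV96}. Premet \cite{Pr10} disproved the conjecture for the simple Lie algebras of types $B_n$ ($n\ge3$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ and $F_4$, by combining reduction modulo $p$ with the irrationality theorem of \cite{CKPR11}. The reductive case is also the subject of the recent preprint \cite{Red26}.

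\subsection{}
In the quantum version of the conjecture, Weyl algebras are replaced by quantum tori; cf.\ \cite[\S II.10.4]{BG02}. This version holds for a large class of quantum solvable algebras \cite{Pa99}, and for the quantum groups of $\mathfrak{sl}_n$ \cite{FM99} and $\mathfrak{gl}_n$ \cite{FH14}. The proof of Futorny and Hartwig \cite{FH14} rests on Gelfand--Tsetlin bases.

\subsection{}
Let $\Ui=U'_q(\so_n)$ be the algebra of Gavrilik and Klimyk \cite{GK91}. It is a coideal subalgebra of $U_q(\mathfrak{sl}_n)$ \cite{No96}, namely the $\imath$quantum group of type AI. It quantizes the Poisson variety of Stokes matrices \cite{Du96,Ug99,Bo04}.

The algebra $\Ui$ also has Gelfand--Tsetlin bases. Moreover, Chekhov and Shapiro \cite{CS20} parametrized Stokes matrices by log-canonical variables, and Song \cite{So23} embedded the universal version of $\Ui$ into a quantum torus; see \cite{Ch26} for a Weyl group action on these variables. These results leave open whether $\Ui$ itself is birational to a quantum torus. We know of no earlier answer for any $n\ge3$.

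\subsection{}
Our main result answers this question for all $n$, in a stable form.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $0$, let $q\in k^\times$ not be a root of $1$, and let $n\ge3$. For any quantum tori $T$ and $T'$ over $k$, the $k$-algebras
\[
\Frac\big(U'_q(\so_n)\otimes T\big)\qquad\text{and}\qquad \Frac T'
\]
are not isomorphic. In particular, the quantum Gelfand--Kirillov conjecture fails for $U'_q(\so_n)$.
\end{thm}

For $n=2$ the algebra is a polynomial ring, so the range of $n$ is sharp. The theorem includes $n=3,4,6$, where $U(\so_n)$ does satisfy the classical conjecture. We do not treat other Satake types.

The geometric input is Theorem~\ref{thm:irr}: the generic symplectic leaf of the variety of Stokes matrices is not stably rational over the field of Casimir functions. It follows that this variety carries no birational log-canonical coordinates, and hence no compatible cluster structure (Corollary~\ref{cor:poisson}).

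\subsection{}
As in \cite{Pr10}, we reduce a hypothetical isomorphism modulo a prime and compare centers. Here $q$ becomes a root of $1$, and the center contains the coordinate ring of Stokes matrices. This Frobenius center goes back to \cite{HKP00}, and was constructed for all finite types by Song and Zhang \cite{SZ26}. We need an integral version and prove it directly. The proof is a rank one computation, as is that of the Frobenius morphism of Bao and Sale \cite{BS21}; the Chebyshev identities in it are familiar from skein theory \cite{BW16}.

Our obstruction differs from the one used by Premet. For a Stokes matrix $S$, it is the even exterior algebra of the quadratic form $S+S^{\mathsf t}$. The use of unramified Pfister forms to detect irrationality is due to Colliot-Th\'el\`ene and Ojanguren \cite{CO89}. For $n=3$, our form corresponds to a known quaternion class on Markoff surfaces \cite{CWX18,LM18}.

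\subsection{}
Section~\ref{sec:pre} collects what we need on quadratic forms, quantum tori and $\Ui$. The irrationality theorem is proved in Section~\ref{sec:stokes}. Section~\ref{sec:frob} treats the Frobenius center, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

{\bf Throughout the paper we fix $n\ge3$, and set $N=n(n-1)/2$ and $r=\lfloor n/2\rfloor$.}

\subsection{Quadratic forms}

\subsubsection{}
All forms are nondegenerate, and all fields and residue fields in this subsection have characteristic different from $2$. Let $W(E)$ be the Witt group of a field $E$. We use the following facts from \cite[Chapters VI, VII, IX]{Lam05}.

\begin{enumerate}
\item[(Q1)] An anisotropic form over $E$ stays anisotropic over an extension of odd degree, over a purely transcendental extension, and over $E((w))$. Hence $W(E)$ injects into the Witt group of each of these fields.
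\item[(Q2)] If $\psi$ is anisotropic over $E$, then $\psi\otimes\langle1,w\rangle$ is anisotropic over $E((w))$.
\item[(Q3)] Let $E$ be a finitely generated purely transcendental extension of $F$. If a class in $W(E)$ is unramified at every discrete valuation trivial on $F$, then it comes from $W(F)$.
\end{enumerate}
Here a class is \emph{unramified} at a valuation if its second residue vanishes. This holds if it is represented by a unimodular form over the valuation ring. It also holds if the class vanishes over the completion. Statement (Q3) follows from Milnor's exact sequence by induction on the number of variables; cf.\ \cite{CO89}.

\subsubsection{}
For a form $B$, we write
\[
\lambda(B)=\bigoplus_{j\ge0}\Lambda^{2j}B
\]
for its even exterior algebra. This construction also applies to unimodular forms over a ring, and it commutes with base change.

\begin{lem}\label{lem:lambda}
If $B\cong\langle a_1,\dots,a_m\rangle$, then $\lambda(B)\cong\bigotimes_{i=2}^m\langle1,a_1a_i\rangle$. If $B$ is isotropic, then $\lambda(B)$ is hyperbolic.
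\end{lem}

\begin{proof}
Up to squares, the diagonal entries on both sides are the products $\prod_{i\in I}a_i$ over the subsets $I$ of even size. If $B$ is isotropic, we may take $a_2=-a_1$, which gives a factor $\langle1,-1\rangle$.
\end{proof}

\subsection{Quantum tori}\label{subsec:tori}
A quantum torus $T$ over a field $k$ has generators $t_1^{\pm1},\dots,t_s^{\pm1}$ and relations $t_it_j=p_{ij}t_jt_i$ for $i<j$, where $p_{ij}\in k^\times$. We allow $s=0$. Every quantum Weyl field over a finitely generated purely transcendental extension of $k$, with parameters in $k$, has the form $\Frac T$.

Let $\Gamma(T)=\{\gamma\in\Z^s\mid t^\gamma\text{ is central}\}$. The center of $T$ is a Laurent polynomial ring on the monomials attached to a basis of $\Gamma(T)$.

Suppose that all $p_{ij}$ are roots of $1$. Then $T$ is finite over its center, and the center of $\Frac T$ is the rational function field $k(\Gamma(T))$. Let $\Gamma_0\subset\Gamma(T)$ be a subgroup. The algebraic closure of $k(\Gamma_0)$ in $k(\Gamma(T))$ is generated by the saturation of $\Gamma_0$. This saturation is a direct summand, so $k(\Gamma(T))$ is purely transcendental over that closure.

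\subsection{The $\imath$quantum group of type AI}

\subsubsection{}
Let $\mA=\Z[v,v^{-1}]$ and $q=v^2$. We introduce symbols $x_{ij}=x_{ji}$ for $1\le i<j\le n$. For $i<j<h$, we call $(x_{ij},x_{jh},x_{ih})$ and its cyclic permutations \emph{cyclic triples}.

\begin{definition}
For a commutative $\mA$-algebra $R$, let $\Ui_R$ be the $R$-algebra generated by the $x_{ij}$, with relations
\begin{equation}\label{eq:triple}
v\,ab-v^{-1}ba=(q-q^{-1})\,c\qquad\text{for each cyclic triple }(a,b,c),
\end{equation}
and, for $i<j<h<l$,
\begin{equation}\label{eq:four}
[x_{ij},x_{hl}]=[x_{il},x_{jh}]=0,\qquad
[x_{jl},x_{ih}]=(q-q^{-1})(x_{ij}x_{hl}-x_{il}x_{jh}).
\end{equation}
\end{definition}

If $k$ is a field and $q^2\ne1$, then $\Ui_k=U'_q(\so_n)$, and it is generated by the $x_{i,i+1}$. In the notation of \cite[\S2]{Kl01}, we have $x_{ij}=(q-q^{-1})I^+_{ji}$ for $i<j$; see also \cite[\S2]{MR07}. By \eqref{eq:triple}, any two distinct members $a,b$ of a cyclic triple satisfy
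\begin{equation}\label{eq:serre}
a^2b-(q+q^{-1})aba+ba^2+(q-q^{-1})^2b=0.
\end{equation}

\subsubsection{}
We order the monomials $x^m$, $m\in\N^N$, first by total degree, then by weight, and then lexicographically. Here $x_{ij}$ has weight $(j-i)(n-j+i)$ for $i<j$. For $i<j<h<l$, the weight of $x_{ih}x_{jl}$ exceeds that of $x_{ij}x_{hl}$ by $2(h-j)(n-l+i)$. It exceeds that of $x_{il}x_{jh}$ by $2(j-i)(l-h)$. So the right hand sides of \eqref{eq:triple} and \eqref{eq:four} are lower terms, and the ordered monomials span $\Ui_\mA$.

The ordered monomials are linearly independent over $\C(v)$ by the PBW theorem \cite{IK00}. Hence they form a basis of $\Ui_R$ for every $R$. The associated graded algebra is a quantum affine space. With indices read modulo $n$, its relations are
\begin{equation}\label{eq:gr}
x_{a,a+t}\,x_{a,a+t'}=q\,x_{a,a+t'}\,x_{a,a+t}\qquad(0<t<t'<n),
\end{equation}
and generators with no common index commute. Thus $\Ui_k$ is a noetherian domain for every field $k$, and leading exponents add under multiplication.

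\begin{lem}\label{lem:radical}
Suppose $q$ is not a root of $1$. The exponents $m\in\Z^N$ of the central Laurent monomials for \eqref{eq:gr} form a lattice of rank at most $r$.
\end{lem}

\begin{proof}
Let $m_a(t)$ be the exponent of $x_{a,a+t}$, so that $m_a(t)=m_{a+t}(n-t)$. Put
\[
\sigma_a(t)=\sum_{t'<t}m_a(t')-\sum_{t'>t}m_a(t'),\qquad
p_a(t)=\sum_{t'\le t}m_a(t')-\sum_{t'>t}m_a(t').
\]
For $0<t<n$ we have $p_a(t)=\sigma_a(t)+m_a(t)$ and $p_a(t-1)=\sigma_a(t)-m_a(t)$. Centrality means $\sigma_a(t)=-\sigma_{a+t}(n-t)$. It gives
\begin{align*}
p_a(t)&=-p_{a+t}(n-1-t)&&(1\le t\le n-1),\\
p_a(t)&=-p_{a+t+1}(n-1-t)&&(0\le t\le n-2).
\end{align*}
Comparing the two lines, we see that $p_a(t)$ is independent of $a$ for $1\le t\le n-2$. Since $p_a(n-1)=-p_a(0)$, the first line at $t=n-1$ gives the same for $t=0$ and $t=n-1$. So $m_a(t)$ depends only on $\min(t,n-t)$.
\end{proof}

\subsubsection{}
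By Kolb and Letzter \cite{KL08}, the center of $\Ui$ at generic $q$ is a polynomial ring in $r=\operatorname{rank}\so_n$ variables. We only need that it contains $r$ algebraically independent elements.

In the next two lemmas, $k$ is a field of characteristic $0$ and $v\in k^\times$ is not a root of $1$.

\begin{lem}\label{lem:z}
There are central elements $z_1,\dots,z_r$ of $\Ui_\mA$ whose images in $\Ui_k$ have linearly independent leading exponents.
\end{lem}

\begin{proof}
Let $Z_e$ be the module of central elements of degree at most $e$ in $\Ui_{\Q[v^{\pm1}]}$. By \cite{KL08}, its rank is at least $\epsilon e^r$ for some $\epsilon>0$ and all large $e$. It is a saturated submodule of the free module of all elements of degree at most $e$, hence a direct summand.

Let $k_0\subset k$ be the subfield generated by $v$. The image of $Z_e$ spans a $k_0$-space of dimension at least $\epsilon e^r$. The elements of this space have that many distinct leading exponents, all of size at most $e$. For large $e$, these exponents must span a lattice of rank at least $r$. Finally, each element of this space is a scalar multiple of the image of a central element of $\Ui_\mA$.
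\end{proof}

\begin{lem}\label{lem:basis}
Let $T$ be a quantum torus over $k$, and let $\gamma_1,\dots,\gamma_a$ be a basis of $\Gamma(T)$. Then $z_1,\dots,z_r,t^{\gamma_1},\dots,t^{\gamma_a}$ is a transcendence basis over $k$ of the center of $\Frac(\Ui_k\otimes T)$. Likewise, $t^{\gamma_1},\dots,t^{\gamma_a}$ is a transcendence basis of the center of $\Frac T$.
\end{lem}

\begin{proof}
Extend the monomial order lexicographically to $\N^N\times\Z^s$, and extend leading exponents to the skew field. The listed elements have linearly independent leading exponents, so they are algebraically independent. By Lemma~\ref{lem:radical}, the leading exponents of all nonzero central elements lie in a lattice $L$ of rank at most $r+a$.

Let $f_1,\dots,f_h$ be central and algebraically independent. Choose $b\ne0$ in $\Ui_k\otimes T$ such that all $f_ib$ lie in $\Ui_k\otimes T$. Let $V_e$ be the space of elements $f b^e$, where $f$ is a polynomial of degree at most $e$ in the $f_i$. It is spanned by products of $e$ factors taken from $b,f_1b,\dots,f_hb$. So the leading exponents of its elements have size $O(e)$, and they lie in a single coset of $L$. Hence $\binom{e+h}{h}=\dim V_e=O(e^{r+a})$, which gives $h\le r+a$. The proof for $\Frac T$ is the same.
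\end{proof}

\section{Stokes matrices}\label{sec:stokes}

\subsection{The Casimir map}

\subsubsection{}
Let $S$ be the upper triangular $n\times n$ matrix with $1$ on the diagonal and indeterminates $X_{ij}=X_{ji}$ above it. Put $B=S+S^{\mathsf t}$. The determinant
\[
P=\det(sS+s^{-1}S^{\mathsf t})
\]
is invariant under $s\mapsto s^{-1}$, and is multiplied by $(-1)^n$ under $s\mapsto-s$. So it is a polynomial in $\tau=s+s^{-1}$ of the form
\[
P(\tau)=\tau^n+\sum_{j=1}^r(-1)^jc_j\,\tau^{n-2j},\qquad c_j\in\Z[X_{ij}].
\]
We set $C_j=c_j$, with one exception: if $n$ is even, then $c_r=\Pf(S-S^{\mathsf t})^2$, and we set $C_r=\Pf(S-S^{\mathsf t})$. This defines a morphism $C=(C_1,\dots,C_r):\mathbb A^N\to\mathbb A^r$. Note that
\begin{equation}\label{eq:det}
\det B=P(2)\ \text{ is a polynomial in }C_1,\dots,C_r.
\end{equation}

\begin{lem}\label{lem:section}
There are an integer $M$ divisible by $6$ and a morphism $\sigma:\mathbb A^r\to\mathbb A^N$ over $\Z[1/M]$ such that $C\circ\sigma=\mathrm{id}$ and $\sigma^*X_{12}=5/2$.
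\end{lem}

\begin{proof}
Let $m=\lfloor(n-1)/2\rfloor\ge1$. For $1\le j\le m$, put $\theta_j=j+1$ and $a_j=\theta_j+\theta_j^{-1}$. Consider the matrices $S$ whose only nonzero entries above the diagonal are
\[
X_{2j-1,2j}=a_j,\qquad X_{2j-1,n}=y_j,\qquad X_{2j,n}=y'_j\qquad(1\le j\le m),
\]
together with $X_{n-1,n}=w$ if $n$ is even. Let
\[
N_j=y_j^2+y_j'^2-a_jy_jy'_j=(y_j-\theta_jy'_j)(y_j-\theta_j^{-1}y'_j).
\]
Put $\Pi=\prod_j(\tau^2-a_j^2)$ and $\Pi_j=\Pi/(\tau^2-a_j^2)$. Taking the Schur complement at the last diagonal entry, we obtain
\[
P=\begin{cases}
\tau\,\Pi-\tau\sum_jN_j\Pi_j,&n\text{ odd},\\
(\tau^2-w^2)\,\Pi-\tau^2\sum_jN_j\Pi_j,&n\text{ even}.
\end{cases}
\]
For even $n$ we also have $C_r=w\prod_ja_j$.

Now impose $y_j-\theta_jy'_j=1$. Then the $N_j$, together with $w$ if $n$ is even, are coordinates on the resulting affine subspace. The $\Pi_j$ form a basis of the polynomials of degree less than $m$ in $\tau^2$. So $C$ maps this subspace isomorphically onto $\mathbb A^r$ over $\Q$. Let $\sigma$ be the inverse, and let $M$ clear its denominators.
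\end{proof}

\subsubsection{}\label{subsub:Y}
{\bf From now on we fix $M$, and $\kk$ denotes an algebraically closed field in which $M\ne0$.} We write
\[
\cO=\kk[X_{ij}],\qquad K=\kk(X_{ij}),\qquad F=\kk(C_1,\dots,C_r).
\]
By Lemma~\ref{lem:section}, the $C_j$ are algebraically independent. Let $Y$ be the generic fiber of $C$. It is an integral $F$-variety with function field $K$.

The section $\sigma$ gives a point $y_0\in Y(F)$. It is a smooth point, because $dC\circ d\sigma=\mathrm{id}$. Hence $Y$ is geometrically integral, and $F$ is algebraically closed in $K$. Moreover,
\begin{equation}\label{eq:retract}
f=(\sigma^*f)(C_1,\dots,C_r)\qquad\text{for all }f\in\cO\cap F.
\end{equation}

\subsection{Irrationality}
This subsection is devoted to the following theorem.

\begin{thm}\label{thm:irr}
Let $\mathbf t$ and $\mathbf u$ be finite, possibly empty, families of independent variables. Let $E$ be an extension of $K(\mathbf t,\mathbf u)$ of odd degree, and let $F_1$ be the algebraic closure of $F(\mathbf t)$ in $E$. Then $E$ is not purely transcendental over $F_1$. In particular, $Y$ is not stably rational over $F$.
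\end{thm}

We regard $B$ as a form over $K$. We shall show that $\lambda(B)$ is anisotropic, that it is unramified over $F$, and that it is hyperbolic near $y_0$.

\begin{lem}\label{lem:aniso}
The form $\lambda(B)$ is anisotropic over $K$.
\end{lem}

\begin{proof}
Let $B_h$ be the upper left $h\times h$ block of $B$, and let $K_h$ be the field generated over $\kk$ by its entries. We show by induction that $\lambda(B_h)$ is anisotropic over $K_h$. For $h=1$ we have $B_1=\langle2\rangle\cong\langle1\rangle$ and $\lambda(B_1)=\langle1\rangle$.

For $h\ge2$, let $b=(X_{1h},\dots,X_{h-1,h})^{\mathsf t}$ and $d=2-b^{\mathsf t}B_{h-1}^{-1}b$. Then $K_h=K_{h-1}(b)$ and $B_h\cong B_{h-1}\perp\langle d\rangle$. Since $B_{h-1}$ represents $1$, Lemma~\ref{lem:lambda} gives
\[
\lambda(B_h)\cong\lambda(B_{h-1})\otimes\langle1,d\rangle.
\]
At the $K_{h-1}$-point $b=B_{h-1}e_1$, the function $d$ vanishes and has differential $-2e_1^{\mathsf t}\ne0$. So it belongs to a regular system of parameters $w_1,\dots,w_{h-2},d$ at that point. This embeds $K_h$ into $K_{h-1}((w_1))\cdots((w_{h-2}))((d))$. The form is anisotropic over this field by (Q1) and (Q2).
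\end{proof}

\begin{lem}\label{lem:unram}
Let $E$ be any extension of $K$. Then $\lambda(B)$ is unramified at every discrete valuation of $E$ which is trivial on $F$.
\end{lem}

\begin{proof}
By \eqref{eq:det}, $\det B$ is a nonzero element of $F$, hence a unit. If all $X_{ij}$ lie in the valuation ring, then $B$ and $\lambda(B)$ are unimodular.

Otherwise some $X_{ij}$ has a pole. Then
\[
X_{ij}^2-4=X_{ij}^2\,(1-4X_{ij}^{-2})
\]
is a square in the completion. So the binary subform $\left(\begin{smallmatrix}2&X_{ij}\\X_{ij}&2\end{smallmatrix}\right)$ of $B$ is isotropic there. By Lemma~\ref{lem:lambda}, $\lambda(B)$ is hyperbolic over the completion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Suppose that $E$ is purely transcendental over $F_1$. By Lemma~\ref{lem:unram} and (Q3), the class of $\lambda(B)$ in $W(E)$ is the image of some $\psi\in W(F_1)$.

Let $E_1\subset E$ be the compositum of $F_1$ and $K(\mathbf t,\mathbf u)$. The degree $[E:E_1]$ is odd, so $\lambda(B)=\psi$ already holds in $W(E_1)$, by (Q1).

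Since $Y$ is geometrically integral, $E_1$ is the function field of the $F_1$-variety $(Y\times\mathbb A^{|\mathbf u|})_{F_1}$. Expansion at its smooth rational point $(y_0,0)$ gives an $F_1$-embedding
\[
E_1\hookrightarrow\Omega=F_1((w_1))\cdots((w_e)).
\]
The image of $X_{12}^2-4$ is a power series with constant term $(3/2)^2$, so it is a square. Hence $B$ is isotropic over $\Omega$, and $\lambda(B)=0$ in $W(\Omega)$. By (Q1) we get $\psi=0$.

Thus $\lambda(B)$ is hyperbolic over $E$. But it is anisotropic over $E$, by Lemma~\ref{lem:aniso} and (Q1). This is a contradiction.
\end{proof}

\subsection{The Poisson bracket}
In this subsection we take $\kk=\C$. The limit of \eqref{eq:triple} and \eqref{eq:four} at $v=1$ is the Dubrovin--Ugaglia bracket on $\cO$. It is given by
\begin{equation}\label{eq:poisson}
\{a,b\}=2c-ab\qquad\text{for each cyclic triple }(a,b,c)\text{ of variables},
\end{equation}
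and, for $i<j<h<l$, by
\[
\{X_{ij},X_{hl}\}=\{X_{il},X_{jh}\}=0,\qquad\{X_{jl},X_{ih}\}=2(X_{ij}X_{hl}-X_{il}X_{jh}).
\]
The coefficients of $P$, and hence all $C_j$, are Poisson central; see \cite{Bo04} or \cite[Theorem~3.1]{MR07}. The following consequence is well known.

\begin{lem}\label{lem:casimir}
The elements of $K$ which Poisson commute with all $X_{i,i+1}$ are exactly the elements of $F$.
\end{lem}

\begin{proof}
By \eqref{eq:poisson}, the $X_{i,i+1}$ generate $\cO$ as a Poisson algebra. So these elements form the Poisson center of $K$. The linear part of the bracket at the origin is the Lie--Poisson bracket of $\so_n$, whose generic rank is $N-r$. Hence the bracket has generic rank at least $N-r$, and the Poisson center has transcendence degree at most $r$. It contains $F$, which is algebraically closed in $K$.
\end{proof}

\begin{cor}\label{cor:poisson}
There are no $w_1,\dots,w_N$ such that $K=\C(w_1,\dots,w_N)$ and $\{w_a,w_b\}\in\C\,w_aw_b$ for all $a,b$. In particular, $K$ has no cluster structure compatible with the bracket.
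\end{cor}

\begin{proof}
The Poisson center of such a field is generated by the Poisson central Laurent monomials in the $w_a$. Their exponents form a saturated sublattice of $\Z^N$. So $K$ would be purely transcendental over $F$, against Theorem~\ref{thm:irr}. An extended cluster of a compatible cluster structure would be such a system of generators.
\end{proof}

\section{The Frobenius center}\label{sec:frob}

Let $\ell$ be an odd prime. Let $\Ch$ be the monic Chebyshev polynomial determined by $\Ch(\mu+\mu^{-1})=\mu^\ell+\mu^{-\ell}$. We shall prove the following statement; over $\C$, compare \cite{HKP00,SZ26}.

\begin{thm}\label{thm:frob}
Suppose that $v\in\kk^\times$ has order $\ell$.
\begin{enumerate}
\item The assignment $X_{ij}\mapsto\Ch(x_{ij})$ identifies $\cO$ with a central subalgebra of $\Ui_\kk$, over which $\Ui_\kk$ is free of rank $\ell^N$.
\item The image in $\Ui_\kk$ of any central element of $\Ui_\mA$ is integral over $\kk[C_1,\dots,C_r]$.
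\end{enumerate}
\end{thm}

We first work over $\C$, with $v$ specialized to a primitive $\ell$-th root $\zeta$ of $1$. We denote this algebra by $\Ui_\zeta$.

\subsection{}
Consider the polynomial
\[
Q(y,w)=y^2-(q+q^{-1})yw+w^2+(q-q^{-1})^2.
\]
For $w=\mu+\mu^{-1}$, its roots in $y$ are
\[
y_\pm=q^{\pm1}\mu+q^{\mp1}\mu^{-1}.
\]
They remain distinct at $v=\zeta$. Let $\rho(y,w)$ be the remainder of $\Ch(y)-\Ch(w)$ on division by $Q$ with respect to $y$. It has degree at most $1$ in $y$, and
\[
\rho(y_\pm,w)=(q^{\pm\ell}-1)\mu^\ell+(q^{\mp\ell}-1)\mu^{-\ell}.
\]
Hence $\rho$ vanishes at $v=\zeta$. The specialization $\rho'$ of $\rho/(q^\ell-1)$ at $v=\zeta$ satisfies
\begin{equation}\label{eq:rho}
\rho'(y_\pm,w)=\pm(\mu^\ell-\mu^{-\ell}).
\end{equation}

Write $a_L$ and $a_R$ for left and right multiplication by $a$. Relation \eqref{eq:serre} says $Q(a_L,a_R)b=0$. So in $\Ui_\mA$ we have
\begin{equation}\label{eq:comm}
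[\Ch(a),b]=\rho(a_L,a_R)\,b
\end{equation}
whenever $a$ and $b$ are distinct members of a cyclic triple.

\begin{lem}\label{lem:central}
Each $\Ch(x_{ij})$ is central in $\Ui_\zeta$.
\end{lem}

\begin{proof}
A generator $x_{h,h+1}$ either commutes with $x_{ij}$, by \eqref{eq:four}, or lies with it in a cyclic triple. In the second case it commutes with $\Ch(x_{ij})$ by \eqref{eq:comm}. The $x_{h,h+1}$ generate $\Ui_\zeta$.
\end{proof}

\subsection{}
Let $a$ be one of the $x_{ij}$. By Lemma~\ref{lem:central}, we obtain a derivation of $\Ui_\zeta$ by setting
\[
\partial_a(f)=\frac{[\Ch(a),\tilde f]}{q^\ell-1}\bigg|_{v=\zeta},
\]
where $\tilde f$ is any lift of $f$ to $\Ui_{\C[v^{\pm1}]}$. It kills the image of the center of $\Ui_\mA$, and it raises degrees by at most $\ell$.

\begin{prop}\label{prop:rankone}
For a cyclic triple $(a,b,c)$, we have in $\Ui_\zeta$
\begin{align*}
\partial_a\Ch(b)&=\ell\,\big(2\,\Ch(c)-\Ch(a)\Ch(b)\big),\\
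\partial_a\Ch(c)&=\ell\,\big(\Ch(a)\Ch(c)-2\,\Ch(b)\big).
\end{align*}
\end{prop}

\begin{proof}
Let $\mathbb D$ be the completion of $\Frac\Ui_\zeta$ with respect to the degree. It contains $\C((a^{-1}))$, and hence a series $\mu=a-a^{-1}-\cdots$ with $\mu+\mu^{-1}=a$.

The operator $Q(a_L,a_R)$ is the product of two commuting factors $a_L-(y_\pm)_R$, whose difference is invertible. So we can write
\[
b=b_++b_-,\qquad ab_\pm=b_\pm y_\pm.
\]
Substituting $y_\pm$ for $a$ in the series $\mu$ gives $q^{\pm1}\mu$. Therefore
\[
\mu b_\pm=q^{\pm1}b_\pm\mu,
\]
and \eqref{eq:triple} gives $c=v\,(b_+\mu+b_-\mu^{-1})$.

Expand $\Ch(b)$ into words in $b_+$ and $b_-$. Conjugation by $\mu$ multiplies a word by $q^e$, where $e$ is the number of letters $b_+$ minus the number of letters $b_-$. Since $\Ch$ is an odd polynomial, $e$ is odd and $|e|\le\ell$. As $\Ch(b)$ commutes with $\mu$, only the words with $e=\pm\ell$ survive. The same argument applies to $c$. Using $v^\ell=1$, we get
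\[
\Ch(b)=b_+^\ell+b_-^\ell,\qquad\Ch(c)=b_+^\ell\mu^\ell+b_-^\ell\mu^{-\ell}.
\]

By \eqref{eq:rho} and \eqref{eq:comm}, we have $\partial_ab=(b_+-b_-)(\mu^\ell-\mu^{-\ell})$. The derivation $\partial_a$ extends continuously to $\mathbb D$ and kills $\C((a^{-1}))$. So it commutes with the projections defining $b_\pm$, and
\[
\partial_ab_\pm=\pm b_\pm(\mu^\ell-\mu^{-\ell}).
\]
Since $\mu^\ell$ commutes with $b_\pm$, it follows that
\[
\partial_a\Ch(b)=\ell\,(b_+^\ell-b_-^\ell)(\mu^\ell-\mu^{-\ell})=\ell\,\big(2\,\Ch(c)-\Ch(a)\Ch(b)\big).
\]
For the second formula, use $\partial_a\Ch(c)=-\partial_c\Ch(a)$ and apply the first formula to the triple $(c,a,b)$.
\end{proof}

\subsection{}
We now pass from $\C$ to $\kk$.

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
(1) The elements $\Ch(x_{ij})$ are central in $\Ui_{\Z[\zeta]}\subset\Ui_\zeta$, with leading terms $x_{ij}^\ell$. So they generate a polynomial ring $\Z[\zeta][X_{ij}]$. The ordered monomials with all exponents less than $\ell$ form a basis of $\Ui_{\Z[\zeta]}$ over it. Now apply the base change $\Z[\zeta]\to\kk$, $\zeta\mapsto v$.

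(2) Let $z$ be central in $\Ui_\mA$, and first take $\kk=\C$. Compare Proposition~\ref{prop:rankone} with \eqref{eq:poisson}, and recall that $x_{i,i+1}$ commutes with every generator not in a cyclic triple with it. We see that $\partial_{x_{i,i+1}}$ restricts to $\ell\{X_{i,i+1},\cdot\}$ on $\cO$.

These derivations kill $z$. Applying them to the minimal polynomial of $z$ over $K$ gives relations of smaller degree, so they kill its coefficients. By Lemma~\ref{lem:casimir}, these coefficients lie in $F$.

Let $\chi$ be the characteristic polynomial of multiplication by $z$ on the free $\Z[\zeta][X_{ij}]$-module $\Ui_{\Z[\zeta]}$. It is a power of the minimal polynomial, so its coefficients lie in $\Z[\zeta][X_{ij}]\cap F$. By \eqref{eq:retract}, they lie in $\Z[\zeta,1/M][C_1,\dots,C_r]$. The monic relation $\chi(z)=0$ therefore specializes to $\kk$.
\end{proof}

\section{Skew fields of fractions}\label{sec:main}

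In this section we prove Theorem~\ref{thm:main}. We first produce enough primes, then reduce an isomorphism modulo one of them, and finally compare centers.

\subsection{}
Let $R$ be a finitely generated domain of characteristic $0$, containing $1/M$ and a unit $v$ which is not a root of $1$. A homomorphism $\pi:R\to\overline{\mathbb F}_p$ is called \emph{good} if $\pi(v)$ has odd prime order.

\begin{lem}\label{lem:good}
For every nonzero $f\in R$, there is a good $\pi$ with $\pi(f)\ne0$.
\end{lem}

\begin{proof}
There is a homomorphism from $R[1/f]$ to a number field such that the image of $v$ is not a root of $1$. Indeed, if $v$ is algebraic, then any homomorphism to $\overline\Q$ will do. If $v$ is transcendental, it can be sent to any sufficiently large integer, by Chevalley's theorem.

The image of $R[1/f]$ lies in a ring of $\Sigma$-integers, for a finite set of primes $\Sigma$. Enlarge $\Sigma$ so that $v-1$ is a $\Sigma$-unit. The equation $x+y=1$ has only finitely many solutions in $\Sigma$-units \cite[Chapter 5]{BoGu06}. So for every large prime $\ell$, some prime $\mathfrak p\notin\Sigma$ divides $1-v^\ell$. Modulo $\mathfrak p$, the element $v$ has order $\ell$.
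\end{proof}

\subsection{}
Suppose that we are given an isomorphism as in Theorem~\ref{thm:main}. It persists under finite extensions of $k$, so we may assume $q=v^2$ with $v\in k$. The isomorphism and its inverse send the generators to fractions involving finitely many scalars. So we may also assume that $k$ is finitely generated over $\Q$. We write
\[
\Lambda=\Ui_k\otimes T,\qquad D=\Frac\Lambda=\Frac T'.
\]
Let $s$ and $s'$ be the numbers of variables of $T$ and $T'$.

Lemma~\ref{lem:basis} gives two transcendence bases of the center of $D$:
\[
\xi=(z_1,\dots,z_r,t^{\gamma_1},\dots,t^{\gamma_a}),\qquad
\xi'=(t'^{\gamma'_1},\dots,t'^{\gamma'_{r+a}}).
\]
Here the $\gamma_i$ and $\gamma'_i$ are bases of $\Gamma(T)$ and $\Gamma(T')$. Choose nonzero polynomials $\Phi_i$ over $k$ with $\Phi_i(\xi,\xi'_i)=0$.

Let $R$ be a finitely generated ring with fraction field $k$. We take it to contain $1/M$, $v^{\pm1}$, the parameters of $T$ and $T'$ with their inverses, and the coefficients of the $\Phi_i$. For a good $\pi$, let $\Lambda_\pi$ and $T'_\pi$ be the specializations to $\kk=\overline{\mathbb F}_p$, and put $D_\pi=\Frac\Lambda_\pi$. All parameters become roots of $1$. By Theorem~\ref{thm:frob}(1), $\Lambda_\pi$ is finite over its center, which has dimension $N+s$. Similarly $T'_\pi$ is finite over its center, which has dimension $s'$.

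\begin{prop}\label{prop:reduce}
There are a good $\pi$ and a $\kk$-algebra isomorphism $\Frac T'_\pi\cong D_\pi$ with the following properties. The images of $\xi$ are algebraically independent over $\kk$. The fields $\kk(\xi)$ and $\kk(\xi')$ have the same algebraic closure in the center of $D_\pi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:good}, there is an ultrafilter on the set of good $\pi$ which contains $\{\pi\mid\pi(f)\ne0\}$ for every nonzero $f\in R$. Below, ``almost all'' refers to this ultrafilter.

Since $\Lambda_R=\Ui_R\otimes_RT_R$ is free over $R$ on the monomials, it embeds into the ultraproduct of the $D_\pi$. This ultraproduct is a skew field, so $D$ embeds into it as well. Hence any finite list of identities and inequalities between rational expressions, valid in $D$, is valid in $D_\pi$ for almost all $\pi$.

Write the generators of $T'$ as fractions of elements of $\Lambda_R$, and the generators of $\Lambda$ as fractions of elements of $T'_R$. For almost all $\pi$, the first fractions define a homomorphism
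\[
g:T'_\pi\longrightarrow D_\pi,
\]
and the second show that its image generates $D_\pi$ as a skew field. So $g$ maps the center of $T'_\pi$ into the center of $D_\pi$, and $D_\pi$ is finite over the field generated by this image. This gives $N+s\le s'$.

Exchanging the roles of $\Lambda$ and $T'$ gives $s'\le N+s$. Hence $g$ is injective on the center of $T'_\pi$. Every nonzero ideal of $T'_\pi$ meets the center, so $g$ is injective. It therefore extends to an isomorphism $\Frac T'_\pi\cong D_\pi$.

For almost all $\pi$, the leading coefficients of the $z_j$ remain nonzero. Then the images of $\xi$ are algebraically independent, by Lemma~\ref{lem:z}. The images of $\xi'$ are algebraically independent too, being monomials with linearly independent exponents. For almost all $\pi$, the $\Phi_i$ remain nonzero and the relations $\Phi_i(\xi,\xi'_i)=0$ persist. So $\xi'$ is algebraic over $\kk(\xi)$. Both families have $r+a$ members, and the last assertion follows.
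\end{proof}

\subsection{}
It remains to compute the center of $D_\pi$ in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\pi$ as in Proposition~\ref{prop:reduce}, and let $\ell$ be the order of $\pi(v)$. Let $E$ be the center of $D_\pi$. Let $F_1$ be the common algebraic closure of $\kk(\xi)$ and $\kk(\xi')$ in $E$. Applying \S\ref{subsec:tori} to $\Gamma(T')\subset\Gamma(T'_\pi)$, we find that
\begin{equation}\label{eq:rational}
E\text{ is purely transcendental over }F_1.
\end{equation}

On the other hand, let $K'$ be the center of $\Frac\Ui_\kk$. By Theorem~\ref{thm:frob}(1), $\Frac\Ui_\kk$ has dimension $\ell^N$ over $K$. So $[K':K]$ is odd.

The center of $\Lambda_\pi$ is the tensor product of the centers of its two factors. Hence $E=K'(\mathbf t,\mathbf u)$. Here $\mathbf t$ consists of the monomials attached to a basis of the saturation of $\Gamma(T)$ in $\Gamma(T_\pi)$, and $\mathbf u$ consists of those attached to a basis of a complement.

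By Theorem~\ref{thm:frob}(2), the $r$ algebraically independent elements $z_j$ are algebraic over $F$. Since $F$ has transcendence degree $r$, the field $F_1$ is the algebraic closure of $F(\mathbf t)$ in $E$. Now \eqref{eq:rational} contradicts Theorem~\ref{thm:irr}.
\end{proof}

\begin{rem}
Take $k=\C$. By \cite{FH14}, $\Frac U_q(\mathfrak{gl}_m)$ is the skew field of a quantum torus. So for $n\ge3$ and any $m$, the algebras $U'_q(\so_n)$ and $U_q(\mathfrak{gl}_m)$ are not birationally equivalent, even after tensoring both with quantum tori.
\end{rem}

\end{document}
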